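# A greedy bandwidth path for estimating permuted Monge matrices in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a Monge matrix from one noisy copy when the orders of its rows and columns are unknown. For $n\times n$ matrices of bounded variation, Hütter, Mao, Rigollet and Robeva (2020) obtained the mean squared error $(\log n)/n$ by a search over all permutations, but only $n^{-3/4}$ in polynomial time. We give a polynomial-time estimator with error $(\log n)/n$. It does not need to know the variation, and it is minimax up to logarithmic factors for all dimensions and signal strengths. The rows of a Monge matrix are separated by $O(\log n)$ hidden directions, and we exploit this through a greedy path of bandwidth matrices that resembles the Rodeo. We also prove that the exact minimax rate is $1/n$, whereas polynomial estimators of degree up to $n^{1/50}$ cannot beat $(\log n)/n$.

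**Keywords:** *Monge matrices, Latent permutations, Minimax rates, Greedy algorithm, Statistical-computational gap.*

## 1 Introduction

### 1.1 Motivations

Let $n_1\ge n_2\ge2$. We observe
$$Y=\theta+E\in\mathbb R^{n_1\times n_2},$$
where $E$ is a noise matrix of level $\sigma$. A matrix $\theta$ is *anti-Monge* if
$$\mu_{xy}:=\theta_{x+1,y+1}-\theta_{x+1,y}-\theta_{x,y+1}+\theta_{xy}\ge0\qquad\text{for all }x<n_1,\ y<n_2,$$
and its *variation* is $\sum_{x,y}\mu_{xy}$. Let $\mathcal M(V)$ be the set of matrices that become anti-Monge, with variation at most $V$, after some permutation of the rows and some permutation of the columns. Reversing the rows changes the sign of $\mu$, so these are also the permuted Monge matrices. The risk of an estimator is
$$\mathcal R(\hat\theta,\theta)=\frac1{n_1n_2}\,\mathbb E\|\hat\theta-\theta\|_F^2 .$$

The Monge property makes transportation, assignment and travelling salesman problems easy to solve (Burkard et al., 1996). In a two-way table, it says that the two factors are complementary and leaves their main effects arbitrary. Every matrix of rank one has the property after reordering.

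Its statistical theory is due to Hütter et al. (2020). For Gaussian noise, they proved that the minimax risk is at least of order
$$\Big[\frac{\sigma^2}{n_2}+\Big(\frac{\sigma^2V}{n_1n_2}\Big)^{2/3}\Big]\wedge\sigma^2, \tag{1}$$
even if the orders are known. They showed that least squares over $\mathcal M(V)$ attains (1) up to logarithms, with first term $\sigma^2(\log n_1)/n_2$. No efficient way to compute that estimator is known. They also analysed two efficient methods, variance sorting and singular value thresholding, with respective rates
$$(\sigma^2+\sigma V)\sqrt{\frac{\log n_1}{n_2}}\qquad\text{and}\qquad\frac{\sigma^2}{n_2}+\frac{\sigma^{3/2}V^{1/2}}{n_2^{3/4}} .$$
This leaves a polynomial gap, which to our knowledge has remained open.

A similar gap has been much studied for permuted bi-isotonic matrices, whose minimax rate is also $1/n$ up to logarithms. There the polynomial-time rate went from $n^{-1/2}$ (Shah et al., 2017) to $n^{-3/4}$ (Mao et al., 2020) and then to $n^{-5/6}$ (Liu and Moitra, 2020; Pilliat et al., 2024); see also Graf et al. (2024). Those methods rely on the entrywise comparability of the rows, which a Monge matrix need not have.

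### 1.2 Objectives, methodology and contributions

Our aim is to attain (1), up to logarithms, in polynomial time.

Our bandwidth selection resembles the Rodeo of Lafferty and Wasserman (2008), in the form developed by Nguyen, Lacour and Rivoirard (2021) for conditional densities. Their target depends on a few unknown coordinates. They follow a short multiplicative path of bandwidths, guided by derivatives with respect to the bandwidth, and stop when a test reaches the noise level. A structural assumption turns the outcome of the test into a bound on the bias. The resulting rate involves only the number of relevant coordinates.

The Monge model assumes no sparsity, but it contains a substitute for it. Distances between rows are determined, up to a constant factor, by $O(\log n_2)$ linear functionals. These *relevant directions* depend on the unknown order of the columns. We therefore run a greedy path on bandwidth matrices. We then order the rows and the columns using the selected bandwidths, and threshold in a Haar basis.

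For $n_1=n_2=n$ and $V=\sigma=1$, the results compare as follows.

| | Hütter et al. (2020) | This paper |
|---|---|---|
| Risk in polynomial time | $n^{-3/4}$ | $(\log n)/n$ (Theorem 1) |
| Minimax risk | between $1/n$ and $(\log n)/n$ | $1/n$ (Theorem 2) |
| Risk of low-degree polynomials | not studied | at least $(\log n)/n$ (Theorem 3) |

Theorem 1 closes the polynomial gap for all $n_1,n_2,V,\sigma$.

Several tools are borrowed. The update of the bandwidth is a matrix exponentiated gradient step (Tsuda et al., 2005; Arora and Kale, 2007). The ordering uses a tree of nets (Krauthgamer and Lee, 2004), from which crowded configurations are removed in the spirit of Gottlieb and Krauthgamer (2013). Denoising a matrix in Haar bases adapted to trees of rows and columns was proposed by Gavish and Coifman (2012).

### 1.3 Plan of the paper and notation

Section 2 defines the estimator and Section 3 states the results. Section 4 contains the proofs, and Section 5 four auxiliary lemmas.

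- $a\lesssim b$ means $a\le Cb$, where $C$ denotes an absolute constant that may change from line to line.
- $X_i$ is the $i$th row of $X$, viewed as a column vector, and $\|X\|_{\rm op}$ is the operator norm.
- $\langle A,B\rangle=\operatorname{tr}(A^\top B)$, $\preceq$ is the semidefinite order, and $\|x\|_A^2=x^\top Ax$.
- A matrix is *additive* if its entries have the form $a_i+b_j$.
- $\bar X$ is $X$ minus its orthogonal projection on the additive matrices. Its rows and columns sum to zero, it has the same mixed differences as $X$, and $\|\bar X\|_{\rm op}\le\|X\|_{\rm op}$.

## 2 Estimation procedure

We describe the treatment of the rows of an $n\times p$ matrix $\bar Y$. It is applied once with $(n,p)=(n_1,n_2)$, and once to the transpose. In both cases we set
$$m=1+\log_2n_1,\qquad \tau=C_1\sigma\sqrt{n_1},\qquad\lambda=64\,m\tau^2,$$
where $C_1$ is fixed in Section 3.1 so that $\|E\|_{\rm op}\le\tau$ with high probability.

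### 2.1 Kernels and bandwidths

A *bandwidth* is a symmetric $p\times p$ matrix $A$ with $0\preceq A\preceq I$ and $\operatorname{tr}A\le m$. It defines the observable pseudo-distance
$$\hat d(i,i')=\|\bar Y_i-\bar Y_{i'}\|_A .$$
Large eigenvalues of $A$ correspond to narrow windows, and its null directions are ignored.

A *kernel* is a doubly stochastic $n\times n$ matrix $\Pi$. For $X\in\mathbb R^{n\times p}$, put
$$\Sigma_\Pi(X)=\sum_{i,i'}\Pi_{ii'}(X_i-X_{i'})(X_i-X_{i'})^\top,\qquad B_\Pi(X)=\operatorname{tr}\Sigma_\Pi(X).$$
By Jensen's inequality, $B_\Pi(\bar\theta)$ bounds the squared bias $\|\Pi\bar\theta-\bar\theta\|_F^2$ of smoothing with $\Pi$. We use two observable quantities:
$$\underline B(\Pi)=\min_{X:\ \|X-\bar Y\|_{\rm op}\le\tau}B_\Pi(X),\qquad Z_\Pi=\Sigma_\Pi(\bar Y).$$
The first is a lower confidence bound for $B_\Pi(\bar\theta)$. The second is the derivative, with respect to $A$, of the spread of the kernel,
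$$\sum_{i,i'}\Pi_{ii'}\hat d(i,i')^2=\langle A,Z_\Pi\rangle .$$

### 2.2 Selection of the bandwidth

#### 2.2.1 Heuristic arguments

Take $\sigma=1$ and $\theta_{ij}=\min(i,j)/n$. The $k$th singular value is of order $n/k^2$, so about $n^{1/4}$ of them exceed the noise. Singular value thresholding pays $n$ for each, which gives the rate $n^{-3/4}$. This is wasteful, because all the singular vectors are functions of one latent position per row. Keeping only the first few does not help in general: a small raised corner can carry much more energy than $n$ and still lie far down the spectrum.

In the metric of a bandwidth, the total noise is at most $m\tau^2\asymp\sigma^2n_1\log n_1$, which is the error we are aiming for. It remains to find a bandwidth under which a kernel of small spread always has small bias. We test this with
$$\Psi(A)=\max_\Pi\big\{\underline B(\Pi)-576\,\langle A,Z_\Pi\rangle\big\}. \tag{2}$$
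The objective is concave in $\Pi$, so the test can be computed. If $\Psi(A)$ is large, some kernel averages rows that look close but are really far apart. The derivative $Z_\Pi$ then shows in which directions the window must be narrowed.

#### 2.2.2 The greedy path

**Algorithm 1 (bandwidth).** Start from $S=0\in\mathbb R^{p\times p}$. Repeat the following at most $\lfloor288\,m\log p\rfloor+1$ times, and return the last $A$.

1. *Current bandwidth.* Set $W=m\,e^S/\operatorname{tr}e^S$. Let $A$ be $W$ with its eigenvalues capped at $1$.
2. *Active directions.* Let $H$ be the orthogonal projector on the eigenspaces of $W$ with eigenvalue less than $1$.
3. *Test.* Solve (2) accurately enough either to certify that $\Psi(A)\le2\lambda$, or to find a kernel $\Pi$ whose objective value is at least $\lambda$. In the first case, stop.
4. *Update.* Set $S\leftarrow S+HZ_\Pi H/\|Z_\Pi\|_{\rm op}$.

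In step 4, $Z_\Pi\neq0$ because $\operatorname{tr}Z_\Pi\ge\underline B(\Pi)\ge\lambda$. Since the trace of $W$ is fixed, narrowing the window in some directions widens it in others. Like the path of Nguyen et al. (2021), ours starts from an intermediate isotropic value and moves both ways.

### 2.3 From the bandwidth to the estimator

Set $r_k=2^k\sigma$ and $N=10^{12}$. Let $k^*$ be the smallest positive integer such that $r_{k^*}\ge\max\hat d$. We build a tree whose leaves are the rows. Each internal node has a level and a centre, which is a row.

**Algorithm 2 (order).** The root has level $k^*$ and an arbitrary centre. Initially all rows are *alive*. For $k=k^*-1,\dots,0$:

1. Choose a maximal set $\mathcal N_k$ of alive rows with pairwise $\hat d$-distances greater than $r_k$.
2. If some point of $\mathcal N_k$ has at least $N$ points of $\mathcal N_k$ within distance $2000\,r_k$, *retire* exactly $N$ of them and go back to step 1. A retired row is no longer alive. It becomes a leaf of a node of level $k+1$ whose centre is within $r_{k+1}$ of it.
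3. Otherwise, create a node of level $k$ centred at each point of $\mathcal N_k$. Attach it to a node of level $k+1$ whose centre is within $r_{k+1}$ of that point.

Finally, attach each alive row to a node of level $0$ whose centre is within $r_0$ of it. Return the rows in depth-first order.

All these attachments are possible because the sets $\mathcal N_k$ are maximal.

To define the Haar basis of $\mathbb R^n$, split $\{1,\dots,n\}$ recursively into two intervals whose sizes differ by at most one. To each interval $I$ that is split, associate a unit vector $h_I$ supported on $I$, constant on both halves and of zero sum. Together with the constant unit vector, these form an orthonormal basis.

**The estimator.** Order the rows and the columns by Algorithms 1 and 2. Expand the reordered $Y$ in the tensor product of the two Haar bases, and keep the coefficients whose absolute value exceeds
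$$t=20\,\sigma\sqrt{\log n_1}.$$
Invert the transform and restore the original labels. The result is $\hat\theta$.

## 3 Theoretical results

### 3.1 Assumption and algorithm inputs

**Assumption $\mathcal E$.** The entries of $E$ are independent, and $\mathbb Ee^{sE_{ij}}\le e^{\sigma^2s^2/2}$ for all real $s$.

This covers Gaussian noise and binary observations. Under this assumption, for every $s>0$,
$$\mathbb P\big(\|E\|_{\rm op}>C\sigma(\sqrt{n_1}+\sqrt{n_2}+s)\big)\le2e^{-s^2}$$
(Vershynin, 2018, Theorem 4.4.5). We fix the absolute constant $C_1$ so that $\mathbb P(\|E\|_{\rm op}>\tau)\le e^{-n_1}$. The only inputs of the procedure are then $Y$ and $\sigma$.

### 3.2 Main result

**Theorem 1.** *Under Assumption $\mathcal E$, for all $n_1\ge n_2\ge2$, $V\ge0$ and $\theta\in\mathcal M(V)$,*
$$\mathcal R(\hat\theta,\theta)\lesssim\Big[\frac{\sigma^2\log n_1}{n_2}+\Big(\frac{\sigma^2V}{n_1n_2}\Big)^{2/3}\log^3n_1\Big]\wedge\sigma^2\log n_1 .$$

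By (1), the estimator is minimax up to logarithmic factors, simultaneously for all $V$.

For square matrices, the bound is of order $\sigma^2(\log n)/n$ whenever $V\le\sigma\sqrt n/\log^3n$. This is the guarantee previously known for least squares over all permutations. Near the upper end of this range, the bound for singular value thresholding is about $\sigma^2n^{-1/2}$.

**Remark 1.** We do not claim that the power $3$ of the logarithm is sharp, and $\hat\theta$ need not belong to $\mathcal M(V)$. The numerical constants were chosen to keep the proofs short. They are far too large for practical use, and we report no simulations.

### 3.3 The remaining logarithm

In this section $n_1=n_2=n$ and the entries of $E$ are independent $\mathcal N(0,\sigma^2)$ variables. The logarithm in the leading term is not a statistical necessity.

**Theorem 2.** *If $n\ge3$ and $V\le\sigma\sqrt n/\log^3n$, then*
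$$\inf_{\check\theta}\sup_{\theta\in\mathcal M(V)}\mathcal R(\check\theta,\theta)\asymp\frac{\sigma^2}n .$$

The estimator behind Theorem 2 is an exhaustive search. Low-degree polynomials cannot match it.

**Theorem 3.** *Let $n$ exceed a sufficiently large absolute constant, and let $V\ge\sigma n^{-2/5}$. If every entry of $\check\theta$ is a polynomial in $Y$ of degree at most $n^{1/50}$, then*
$$\sup_{\theta\in\mathcal M(V)}\mathcal R(\check\theta,\theta)\gtrsim\frac{\sigma^2\log n}n .$$

**Remark 2.** Theorem 3 is unconditional, but it concerns only polynomials. In the sense of Schramm and Wein (2022), it is evidence that the leading term of Theorem 1 is optimal among efficient estimators. It is not a proof of that statement.

### 3.4 Algorithm complexity

We count real arithmetic operations, and treat a symmetric eigendecomposition as a step of polynomial cost.

**Proposition 1.** *Algorithm 1 visits $O(\log^2n_1)$ bandwidths. The cost of computing $\hat\theta$ is polynomial in $n_1$ and $\log(2+\|Y\|_F/\sigma)$.*

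## 4 Proofs

### 4.1 Notations

The arguments hold for any choices left free in the algorithms. We may therefore label the rows and columns so that $\theta$ is anti-Monge. Write
$$d(i,i')=\|\bar\theta_i-\bar\theta_{i'}\|,\qquad\Omega_1=\{\|E\|_{\rm op}\le\tau\}.$$
For $i\le i'$, the vector $\bar\theta_{i'}-\bar\theta_i$ is nondecreasing and has zero sum. For every kernel $\Pi$,
$$\Sigma_\Pi(X+X')\preceq2\Sigma_\Pi(X)+2\Sigma_\Pi(X'),\qquad\Sigma_\Pi(X)\preceq4X^\top X\preceq4\|X\|_{\rm op}^2I. \tag{3}$$
The *number of changes* of a binary sequence is the number of pairs of consecutive terms that differ.

### 4.2 Main steps of the proof

The first proposition says that the selected bandwidth reproduces the true distances up to a constant factor, apart from errors of small total size.

**Proposition 2.** *On $\Omega_1$, Algorithm 1 stops at its test. Moreover there are numbers $\xi_i\ge0$ with $\sum_i\xi_i^2\le50\lambda$ such that, for all $i,i'$,*
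$$d(i,i')\le120\,\hat d(i,i')+\xi_i+\xi_{i'},\qquad\hat d(i,i')\le d(i,i')+\xi_i+\xi_{i'}. \tag{4}$$

Algorithm 2 need not recover the true order. The second proposition says that, after an inexpensive rearrangement, it cuts each final segment of the true order into only a few pieces.

**Proposition 3.** *On $\Omega_1$, there is a permutation $\pi$ of the rows such that:*

1. $\sum_id(i,\pi(i))^2\lesssim\sigma^2n_1\log n_1$;
2. *for every $x$, the sequence $\mathbf 1\{\pi(i)>x\}$, read in the order returned by Algorithm 2, has at most $4Nk^*+1$ changes.*

### 4.3 Proof of Theorem 1

Let $\Omega_2$ be the event of Lemma 4, and work on $\Omega_1\cap\Omega_2$. Let $c$ range over the coefficients of $\theta$ in the selected basis. Lemma 4 gives
$$\|\hat\theta-\theta\|_F^2\lesssim\sigma^2n_1\log n_1+\sum\min(c^2,t^2). \tag{5}$$
The right side is always $\lesssim\sigma^2n_1n_2\log n_1$. This gives the second term of the minimum in the theorem, and it suffices when $V>\sigma n_1n_2$.

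Assume now that $V\le\sigma n_1n_2$. By Lemma 2(c), $\hat d\le d+2\tau\le V\sqrt{n_1}+2\tau$, so $k^*\lesssim\log n_1$. Let $\pi$ and $\pi'$ be given by Proposition 3 for the rows and for the columns, and set
$$\tilde\theta_{ij}=(\theta-\bar\theta)_{ij}+\bar\theta_{\pi(i)\pi'(j)} .$$
Permutations preserve the Frobenius norm, so the triangle inequality gives
$$\|\tilde\theta-\theta\|_F^2\lesssim\sigma^2n_1\log n_1 .$$

Up to an additive matrix,
$$\tilde\theta_{ij}=\sum_{x,y}\mu_{xy}\,\mathbf 1\{\pi(i)>x\}\,\mathbf 1\{\pi'(j)>y\}.$$
Lemma 3 therefore applies with $J\lesssim\log n_1$. It leaves out fewer than $2n_1$ basis elements, namely those with a constant factor. Hence the coefficients $\tilde c$ of $\tilde\theta$ satisfy
$$\sum\min(\tilde c^2,t^2)\lesssim\sigma^2n_1\log n_1+\big(\sigma^2V\sqrt{n_1n_2}\big)^{2/3}\log^3n_1 .$$
Now use $\min(c^2,t^2)\le2(c-\tilde c)^2+2\min(\tilde c^2,t^2)$ in (5), and divide by $n_1n_2$. This gives the claimed bound on $\Omega_1\cap\Omega_2$.

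The complement of this event has probability at most $2e^{-n_1}$, and $\|\hat\theta-\theta\|_F\le\|E\|_F+t\sqrt{n_1n_2}$ always holds. By the Cauchy–Schwarz inequality, the complement contributes $\lesssim\sigma^2e^{-n_1/2}\log n_1$ to the risk, which is negligible. ∎

### 4.4 Proof of Proposition 2

Let $A^*$ be the matrix of Lemma 1. Differences of rows of $\bar\theta$ are monotone, so $B_\Pi(\bar\theta)\le12\langle A^*,\Sigma_\Pi(\bar\theta)\rangle$. By (3) and $\operatorname{tr}A^*\le m/6$, for every matrix $X$,
$$B_\Pi(\bar\theta)\le24\langle A^*,\Sigma_\Pi(X)\rangle+16\,m\,\|X-\bar\theta\|_{\rm op}^2 . \tag{6}$$
On $\Omega_1$, the matrix $\bar\theta$ is feasible in the definition of $\underline B(\Pi)$, and every feasible $X$ is within $2\tau$ of it. Since $A^*\preceq I$, we get
$$\underline B(\Pi)\le B_\Pi(\bar\theta)\le24\,\underline B(\Pi)+\lambda. \tag{7}$$

**Step 1: every update makes progress.** Consider an iteration that reaches step 4. Write $Z=Z_\Pi$ and $b=B_\Pi(\bar\theta)$. The test and (7) give $b\ge576\langle A,Z\rangle+\lambda$. Hence
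$$\langle A,Z\rangle\le\frac b{576},\qquad16\,m\tau^2\le\frac b4,\qquad\|Z\|_{\rm op}\le2b+8\tau^2\le3b .$$

Let $H'=I-H$. We have $Z\preceq2HZH+2H'ZH'$, because the difference equals $(H-H')Z(H-H')$. Moreover $A^*\preceq I$ and $H'\preceq A$, so $\langle A^*,H'ZH'\rangle\le\langle A,Z\rangle$. Applying (6) with $X=\bar Y$ gives
$$b\le48\langle A^*,HZH\rangle+\frac b{12}+\frac b4,\qquad\text{that is,}\qquad\langle A^*,HZH\rangle\ge\frac b{72}.$$
On the other hand $HWH\preceq A$, so $\langle W,HZH\rangle\le b/576$. The increment $G=HZH/\|Z\|_{\rm op}$ therefore satisfies
$$0\preceq G\preceq I,\qquad\langle A^*,G\rangle-2\langle W,G\rangle\ge\frac1{288}. \tag{8}$$

**Step 2: the path is short.** We use the Golden–Thompson inequality $\operatorname{tr}e^{S+G}\le\operatorname{tr}(e^Se^G)$, together with $e^G\preceq I+2G$. They give
$$\log\operatorname{tr}e^{S+G}\le\log\operatorname{tr}e^S+\frac2m\langle W,G\rangle .$$
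After $T$ updates, $S=G_1+\dots+G_T\succeq0$, and so
$$\langle A^*,S\rangle\le m\|S\|_{\rm op}\le m\log\operatorname{tr}e^S\le m\log p+2\sum_{s=1}^T\langle W_s,G_s\rangle .$$
By (8), $T\le288\,m\log p$. The algorithm must therefore stop at its test.

**Step 3: consequences of stopping.** At that point $\Psi(A)\le2\lambda$. Since $24\cdot576\le120^2$, inequality (7) gives, for every kernel,
$$\sum_{i,i'}\Pi_{ii'}\big(d(i,i')^2-120^2\,\hat d(i,i')^2\big)\le49\lambda. \tag{9}$$
Call the term in parentheses the *excess* of the pair $\{i,i'\}$. Scan the pairs of positive excess in decreasing order of excess, and keep a pair if it is disjoint from those already kept. Let $\zeta_i^2$ be the excess of the kept pair containing $i$, and let $\zeta_i=0$ if there is none.

By construction, every pair has excess at most $\max(\zeta_i^2,\zeta_{i'}^2)$. This gives the first inequality of (4), with $\zeta$ in place of $\xi$. Applying (9) to the permutation matrix that swaps the kept pairs gives $\sum_i\zeta_i^2\le49\lambda$.

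Since $A\preceq I$, we also have $\hat d(i,i')\le d(i,i')+\|\bar E_i\|_A+\|\bar E_{i'}\|_A$, and
$$\sum_i\|\bar E_i\|_A^2=\langle A,\bar E^\top\bar E\rangle\le m\tau^2\le\lambda .$$
Take $\xi_i=\max(\zeta_i,\|\bar E_i\|_A)$. ∎

### 4.5 Proof of Proposition 3

We ignore the nodes that have no leaf below them. Summing the radii along a branch shows that every leaf below a node of level $k$ is within $\hat d$-distance $2r_k$ of its centre. Let $k(i)$ be the level of the parent of leaf $i$.

**Step 1: cost of the retired rows.** Consider $N$ rows retired together at level $k$. Their pairwise $\hat d$-distances lie in $(r_k,4000\,r_k]$. If all of them had $\xi_i\le r_k/4$, then by (4) their pairwise $d$-distances would lie in $(r_k/2,\,480001\,r_k]$. Lemma 2(b) would give $N\le1+960002^2<10^{12}$, a contradiction.

Each retired group thus contains a row with $\xi_i>r_k/4$. The groups are disjoint, their members have $k(i)=k+1$, and all other rows have $k(i)=0$. Hence
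$$\sum_ir_{k(i)}^2\le n\sigma^2+64N\sum_i\xi_i^2\lesssim\lambda. \tag{10}$$

**Step 2: representatives.** For a node $c$, let $\rho(c)$ be a leaf below $c$ with the smallest $\xi$. Call a node of level $k$ *reliable* if it is the root or if $\xi_{\rho(c)}\le r_k$. The parent of a reliable node is reliable. For a leaf $i$, let $c(i)$ be its lowest reliable ancestor, and set $\psi(i)=\rho(c(i))$.

Let $k$ be the level of $c(i)$. Either $k=k(i)$, or the ancestor of $i$ at level $k-1$ is unreliable, in which case $\xi_i>r_{k-1}$. In both cases $r_k\le r_{k(i)}+2\xi_i$. Since $\hat d(i,\psi(i))\le4r_k$ and $\xi_{\psi(i)}\le\xi_i$, inequalities (4) and (10) give
$$\sum_id(i,\psi(i))^2\lesssim\lambda. \tag{11}$$

**Step 3: number of changes for $\psi$.** Fix $x$, and write $c^+$ for the parent of $c$. Telescoping from the root,
$$\mathbf 1\{\psi(i)>x\}=\mathbf 1\{\rho({\rm root})>x\}+\sum_{\substack{c\text{ reliable}\\c\ne{\rm root}}}\big(\mathbf 1\{\rho(c)>x\}-\mathbf 1\{\rho(c^+)>x\}\big)\,\mathbf 1\{i\text{ is below }c\}.$$

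Suppose that a node $c$ of level $k$ has a nonzero coefficient. Then row $x$ lies between $\rho(c)$ and $\rho(c^+)$ in the true order, endpoints included. These two rows are below $c^+$, so their $\hat d$-distance is at most $8r_k$. Both have $\xi\le r_k$. By Lemma 2(a) and (4),
$$d(\rho(c),x)\le d(\rho(c),\rho(c^+))\le962\,r_k .$$
For two such nodes of level $k$, the representatives are within $d$-distance $1924\,r_k$, hence within $\hat d$-distance $1926\,r_k$. Their centres are then within $1930\,r_k$ of each other. By step 2 of Algorithm 2, there are fewer than $N$ such nodes at each level.

The leaves below a node form an interval of the depth-first order. Hence $\mathbf 1\{\psi(i)>x\}$ has at most $2Nk^*$ changes.

**Step 4: from $\psi$ to a permutation.** Let $\pi(i)$ be the rank of $i$ when the rows are sorted by $\psi$, with ties broken by the depth-first order. By Lemma 2(a), removing an inversion between $\psi$ and a permutation $\varpi$ cannot decrease $\sum_i\langle\bar\theta_{\psi(i)},\bar\theta_{\varpi(i)}\rangle$. So $\pi$ maximizes this sum, and therefore minimizes $\sum_id(\psi(i),\varpi(i))^2$. Comparing with the identity gives
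$$\sum_id(i,\pi(i))^2\le2\sum_id(i,\psi(i))^2+2\sum_id(\psi(i),\pi(i))^2\le4\sum_id(i,\psi(i))^2 .$$
With (11), this proves the first claim.

For each $x$, there are a value $y$ and a position in the depth-first order such that $\mathbf 1\{\pi(i)>x\}$ equals $\mathbf 1\{\psi(i)>y\}$ up to that position and $\mathbf 1\{\psi(i)>y-1\}$ after it. The second claim follows from Step 3. ∎

### 4.6 Proof of Theorem 2

By scaling, take $\sigma=1$. The additive matrices form a subspace of dimension $2n-1$ contained in $\mathcal M(V)$, which gives the lower bound.

For the upper bound, estimate the additive part by projection, at cost $2n-1$. It remains to estimate $\bar\theta$ with squared Frobenius error $O(n)$. We use the local entropy method of Le Cam (1973) and Birgé (1983).

**Step 1: a net of shapes.** Let $F$ be anti-Monge with $\bar F=F$ and variation at most $V$. By Lemma 3 with $J=1$ and $s^2=\log n$, its Haar coefficients satisfy
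$$\sum\min(c^2,\log n)\lesssim(Vn)^{2/3}\log^{5/3}n\lesssim n .$$
At most $Cn/\log n$ coefficients exceed $\sqrt{\log n}$ in absolute value, and each is at most $\|F\|_F\le Vn\le n^2$. Round these to integers and discard the others. The squared error is $O(n)$, and there are at most $e^{Cn}$ possible outcomes. The set of such matrices $F$ therefore contains a $C\sqrt n$-net $\mathcal F$ of itself with $|\mathcal F|\le e^{Cn}$.

**Step 2: a sieve.** Fix $F\in\mathcal F$. Let $x_1=1$, and let $x_{k+1}$ be the first row after $x_k$ at distance more than $1$ from it. Give the label $k$ to the rows from $x_k$ up to, but not including, $x_{k+1}$. By Lemma 2(a), two rows $x,x'$ with labels $k,k'$ satisfy
$$|k-k'|^{1/2}\le1+\|F_x-F_{x'}\|. \tag{12}$$
Label the columns in the same way. Let $F^\circ$ be obtained by averaging $F$ over the blocks defined by the labels. Then $\|F^\circ-F\|_F\le2\sqrt n$.

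Let $\mathcal S$ be the set of all row and column permutations of all the matrices $F^\circ$. It contains an element $F_0$ with $\|F_0-\bar\theta\|_F\le C\sqrt n$. An element of $\mathcal S$ is determined by $F$ and by its two sequences of labels.

**Step 3: a local count.** Let $R\ge1$, and suppose that a permuted copy of $F^\circ$ is within $R\sqrt n$ of $\bar\theta$. The corresponding permuted copy $F'$ of $F$ is then within $(R+2)\sqrt n$ of $\bar\theta$. By Lemma 2(c) and the Cauchy–Schwarz inequality,
$$\sum_i\|F'_{i+1}-F'_i\|\le\sum_id(i,i+1)+2\sum_i\|F'_i-\bar\theta_i\|\le V\sqrt n+2(R+2)n\lesssim Rn .$$
By (12), the row labels satisfy $\sum_i|k_{i+1}-k_i|^{1/2}\le CRn$. The number of such sequences is at most
$$n\,e^{CRn}\Big(\sum_{z\in\mathbb Z}e^{-\sqrt{|z|}}\Big)^n .$$
The same holds for the columns. So $\mathcal S$ has at most $e^{CRn}$ elements within $R\sqrt n$ of $\bar\theta$.

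**Step 4: least squares on the sieve.** Let $\hat F$ minimize $\|\bar Y-F\|_F$ over $\mathcal S$. Consider $F\in\mathcal S$ with $\delta:=\|F-\bar\theta\|_F\ge2\|F_0-\bar\theta\|_F$. The event $\hat F=F$ implies $\langle\bar E,F-F_0\rangle\ge3\delta^2/8$, while $\|F-F_0\|_F\le3\delta/2$. Its probability is thus at most $e^{-\delta^2/32}$. For every integer $R$ above an absolute constant,
$$\mathbb P\big(R\sqrt n\le\|\hat F-\bar\theta\|_F<(R+1)\sqrt n\big)\le e^{C(R+1)n-R^2n/32}\le e^{-R^2n/64}.$$
Summing over $R$ gives $\mathbb E\|\hat F-\bar\theta\|_F^2\lesssim n$. ∎

### 4.7 Proof of Theorem 3

Take $\sigma=1$ and $D=\lfloor n^{1/50}\rfloor$. The prior superposes about $\log n$ nested corners, each of energy of order $n$, while staying below the spectral threshold. For related bounds with a single planted component, see Sohn and Wein (2025).

**Step 1: the prior.** Let $L=\lfloor\frac1{20}\log_4n\rfloor$, and define $\varphi:[0,1]\to\mathbb R^L$ by
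$$\varphi_l(u)=2^l\big(\mathbf 1\{u\le4^{-l}\}-4^{-l}\big),\qquad l=1,\dots,L .$$
With independent uniform variables $U_i$ and $U'_j$, set
$$\theta_{ij}=\frac1{6\sqrt n}\langle\varphi(U_i),\varphi(U'_j)\rangle .$$
Each $\varphi_l$ is nonincreasing. Sorting the $U_i$ and the $U'_j$ thus makes $\theta$ anti-Monge, with variation at most $\sum_l4^l/(6\sqrt n)\le n^{-2/5}$. So $\theta\in\mathcal M(V)$.

The vector $\varphi(U_1)$ is centred, and $\|\varphi(u)\|^2\le\beta:=2n^{1/20}$ for all $u$. Its covariance matrix has entries $\Gamma_{ll'}=2^{-|l-l'|}-2^{-l-l'}$. Hence $\|\Gamma\|_{\rm op}\le3$ and $\Gamma_{ll}\ge3/4$, and
$$\mathbb E\theta_{11}^2=\frac{\|\Gamma\|_F^2}{36\,n}\gtrsim\frac{\log n}n. \tag{13}$$

**Step 2: reduction to cumulants.** We use Theorem 2.2 of Schramm and Wein (2022). It states that, if $E$ has independent standard Gaussian entries and is independent of $\theta$, then every polynomial $f$ of degree at most $D$ satisfies
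$$\mathbb E(f(Y)-\theta_{11})^2\ge\mathbb E\theta_{11}^2-\sum_{\alpha\in\mathbb N^{n\times n},\ |\alpha|\le D}\frac{\kappa_\alpha^2}{\alpha!}. \tag{14}$$
Here $\kappa_\alpha$ is the joint cumulant of $\theta_{11}$ and of $\alpha_{ij}$ copies of each $\theta_{ij}$.

View these variables as the edges of a bipartite multigraph $\mathcal G$ with $e=|\alpha|+1$ edges and $v$ vertices. Then
$$\kappa_\alpha=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{Q\in\mathcal P}\mathbb E\prod_{(i,j)\in Q}\theta_{ij}, \tag{15}$$
where $\mathcal P$ runs over the partitions of the edges. If $\mathcal G$ is disconnected, then $\kappa_\alpha=0$ by independence. Since $\varphi$ is centred, a moment in (15) vanishes whenever $Q$ has a vertex of degree one. We may thus assume that $\mathcal G$ is connected with all degrees at least two. In particular $s:=e-v\ge0$.

**Step 3: size of a cumulant.** Mark row $1$, column $1$, and every vertex of degree at least three. Since $\sum(\deg-2)=2s$, the number $b$ of marked vertices is at most $2s+2$. The edges split into $q=b+s\le3s+2$ paths, possibly closed, with marked ends and unmarked interiors. Note that $q\le e\le D+1$.

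In (15), only the partitions whose blocks are unions of whole paths contribute. The sum of $(|\mathcal P|-1)!$ over these partitions is at most $q^q$. Given the latent variables of the marked vertices, the paths are independent. A path of length $k$ with end values $u,u'$ has conditional moment
$$(6\sqrt n)^{-k}\,\varphi(u)^\top\Gamma^{k-1}\varphi(u'),$$
which is at most $\beta(2\sqrt n)^{-k}$ in absolute value. Therefore
$$\kappa_\alpha^2\le\big((D+1)\beta\big)^{2q}(4n)^{-e}.$$

**Step 4: summation.** Given $e$ and $s$, the graph is specified by:

- the number $q$, with at most $D+1$ choices;
- the sides of the marked vertices, with at most $2^q$ choices;
- the ends and the length of each path, with at most $(D+1)^{3q}$ choices;
- the indices of the vertices other than row $1$ and column $1$, with at most $n^{e-s-2}$ choices.

Put $K=2\beta^2(D+1)^6$, so that $K\le n^{1/4}$ for large $n$. Then
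$$\sum_\alpha\kappa_\alpha^2\le n^{-2}\sum_{e\ge1}4^{-e}\sum_{s\ge0}K^{3s+2}n^{-s}\lesssim n^{-3/2}.$$
By (13) and (14), every such polynomial has Bayes risk $\gtrsim(\log n)/n$ for $\theta_{11}$. By symmetry the same holds for every entry. The maximal risk is at least the Bayes risk. ∎

### 4.8 Proof of Proposition 1

The number of bandwidths is bounded by the definition of Algorithm 1.

The objective of (2) is a minimum of linear functions of $\Pi$, so it is concave on the polytope of doubly stochastic matrices. Evaluating it means minimizing a convex quadratic function of $X$ over an operator norm ball. An approximate minimizer also provides an approximate supergradient. The ellipsoid method solves both problems in time polynomial in the dimension and in the logarithm of the inverse relative accuracy (Grötschel et al., 1988).

We can thus find a kernel that is optimal within $\lambda/4$, and compute its value within $\lambda/4$. If the computed value is at least $3\lambda/2$, the true value of this kernel is at least $\lambda$. Otherwise $\Psi(A)\le2\lambda$. This implements step 3.

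Algorithm 2 has $k^*\lesssim\log(2+\|Y\|_F/\sigma)$ levels. It builds at most $k^*+n$ nets, each with $O(n^2)$ comparisons. The Haar transform takes $O(n_1n_2)$ operations. ∎

## 5 Appendix

### 5.1 Lemmas

**Lemma 1 (relevant directions).** *There is a matrix $A^*$ with $0\preceq A^*\preceq I$ and $\operatorname{tr}A^*\le(1+\log_2p)/6$ such that $\|x\|^2\le12\|x\|_{A^*}^2$ for every monotone $x\in\mathbb R^p$.*

**Lemma 2 (geometry of the rows).** *Let $\theta\in\mathbb R^{n\times p}$ be anti-Monge with variation at most $V$.*

*(a) If $x\le x'$ and $y\le y'$, then $\langle\bar\theta_{x'}-\bar\theta_x,\bar\theta_{y'}-\bar\theta_y\rangle\ge0$. In particular, $d(x,z)^2\ge d(x,y)^2+d(y,z)^2$ for $x\le y\le z$.*

*(b) A set of rows whose pairwise distances lie in $[r,r']$ has at most $1+(r'/r)^2$ elements.*

*(c) $\sum_xd(x,x+1)\le V\sqrt p$ and $\|\bar\theta\|_F\le V\sqrt{np}$.*

**Lemma 3 (Haar coefficients).** *Let $X$ be the sum of an additive matrix and of $\sum_{x,y}\mu_{xy}u_xv_y^\top$. Assume that $\mu\ge0$, that $\sum\mu_{xy}\le V$, and that the vectors $u_x\in\{0,1\}^{n_1}$ and $v_y\in\{0,1\}^{n_2}$ each have at most $J$ changes. Then, for every $s>0$,*
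$$\sum_{I,I'}\min\big((h_I^\top Xh_{I'})^2,s^2\big)\lesssim\big(s^2J^2V\sqrt{n_1n_2}\big)^{2/3}\log n_1 .$$

The last lemma is a variant of the oracle inequality of Donoho and Johnstone (1994) for a library of bases. It allows the orders to be computed from the same data.

**Lemma 4 (thresholding).** *Under Assumption $\mathcal E$, there is an event $\Omega_2$ of probability at least $1-e^{-n_1}$ on which (5) holds for all row and column orders simultaneously.*

### 5.2 Proof of Lemma 1

For $0\le k\le\lfloor\log_2p\rfloor$, let $f_k$ and $g_k$ be the unit vectors proportional to the indicators of the first and of the last $2^k$ coordinates. Set
$$A^*=\frac1{12}\sum_k(f_kf_k^\top+g_kg_k^\top).$$
The bound on the trace is immediate. Each of the two families has Gram matrix $(2^{-|k-k'|/2})$, whose row sums are less than $6$. Hence $A^*\preceq I$.

Up to a change of sign, $x$ is nonincreasing. If $2^k\le j<2^{k+1}$ and $x_j>0$, then $x_j$ is at most the mean of the first $2^k$ coordinates, which equals $2^{-k/2}\langle x,f_k\rangle$. The positive coordinates therefore contribute at most $\sum_k\langle x,f_k\rangle^2$ to $\|x\|^2$. In the same way, the negative ones contribute at most $\sum_k\langle x,g_k\rangle^2$. ∎

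### 5.3 Proof of Lemma 2

(a) Both vectors are nondecreasing and have zero sum. Their inner product is nonnegative by Chebyshev's sum inequality.

(b) List the $k$ rows in increasing order. By (a), the squared distance between the first and the last is at least $(k-1)r^2$.

(c) The vector $\bar\theta_{x+1}-\bar\theta_x$ has zero sum and range $\sum_y\mu_{xy}$, so its norm is at most $\sqrt p\sum_y\mu_{xy}$. Summing over $x$ gives the first bound. The rows of $\bar\theta$ average to zero, so each has norm at most $\max d\le V\sqrt p$. ∎

### 5.4 Proof of Lemma 3

Additive matrices contribute nothing to these coefficients. At depth $a$, at most $2^a$ row intervals are split, and each has size at most $2n_12^{-a}$. The product $\langle h_I,u_x\rangle$ vanishes unless $u_x$ changes inside $I$, and its absolute value is at most $\sqrt{|I|}$. The same holds for the columns.

Hence there are at most $2^{a+b}$ coefficients of depths $(a,b)$, and their absolute values sum to at most $M2^{-(a+b)/2}$, where $M=2J^2V\sqrt{n_1n_2}$. Since $\min(c^2,s^2)\le s|c|$, they contribute at most
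$$\min\big(s^22^{a+b},\ sM2^{-(a+b)/2}\big).$$
Each value of $a+b$ arises from $O(\log n_1)$ pairs. Summing the two geometric series on either side of their crossing point gives
$$\sum_{k\in\mathbb Z}\min(s^22^k,sM2^{-k/2})\lesssim(s^2M)^{2/3},$$
which proves the lemma. ∎

### 5.5 Proof of Lemma 4

Fix the two orders and a set $Q$ of basis elements. Let $\varepsilon_Q$ be the vector of the corresponding coefficients of $E$. A $1/2$-net of the unit sphere with at most $5^{|Q|}$ points gives
$$\mathbb P\big(\|\varepsilon_Q\|^2>8\sigma^2(|Q|\log5+z)\big)\le e^{-z}.$$
Take $z=3|Q|\log n_1+2n_1\log n_1+n_1$. There are at most $n_1^{2n_1}$ pairs of orders, and at most $n_1^{2k}$ sets of size $k$. So with probability at least $1-e^{-n_1}$, for all orders and all $Q$,
$$\|\varepsilon_Q\|^2\le\frac{t^2}8|Q|+\Delta,\qquad\Delta=32\,\sigma^2n_1\log n_1 .$$
This is the event $\Omega_2$.

Apply the inequality to the set $Q$ of basis elements whose noise coefficient satisfies $|\varepsilon|>t/2$. Since $t^2|Q|/8\le\|\varepsilon_Q\|^2/2$, we get $\|\varepsilon_Q\|^2\le2\Delta$.

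Let $\hat c=(c+\varepsilon)\mathbf 1\{|c+\varepsilon|>t\}$. On $Q$, we have $|\hat c-c|\le t+|\varepsilon|\le3|\varepsilon|$. Outside $Q$, a discarded coefficient has $|c|\le3t/2$, and a kept one has $|\varepsilon|\le t/2<|c|$. In both cases $|\hat c-c|\le3\min(|c|,t)$. Therefore
$$\sum(\hat c-c)^2\le18\Delta+9\sum\min(c^2,t^2),$$
which is (5). ∎
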